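\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathbf Y}
\newcommand{\w}{\mathbf w}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Positivity and growth of Welschinger invariants]{Positivity and growth of Welschinger invariants of blow-ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itenberg, Kharlamov and Shustin conjectured that Welschinger invariants of the plane blown up at real points grow, on a logarithmic scale, like Gromov-Witten invariants. The cases settled so far concern del~Pezzo surfaces. We prove the conjecture for any number of points, for all classes whose multiplicities are at most a fixed fraction of the degree. This fraction does not depend on the number of points. When there are many points, the result therefore covers all classes with equal multiplicities, and all but an exponentially small proportion of the others. We prove that the invariants in this range are positive and give a uniform two-sided estimate for them. A number of non-real points proportional to the degree is allowed.
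\end{abstract}
\maketitle
\tableofcontents

Let $X_{k,l}$ be the blow-up of $\CP^2$ at $k$ real points and $l$ pairs of conjugate points, viewed as a real symplectic manifold, and let $X_k=X_{k,0}$. We write $H$ for the class of a line, $E_i$ for the real exceptional classes, and $G_j,\overline G_j$ for the others. Given $m\in\Z^k$ and $n\in\Z^l$, we put
\[
(d;m,n)=dH-\sum m_iE_i-\sum n_j(G_j+\overline G_j),
\]
and we omit $n$ when $l=0$. Multi-index notation is used throughout: $|m|=\sum m_i$, $m!=\prod m_i!$, $x^m=\prod x_i^{m_i}$.

The letters $c$ and $C$ stand for positive constants that may change from line to line. Unless stated otherwise, these constants and those implicit in $O(\cdot)$ and $\asymp$ are \emph{absolute}. In particular they do not depend on $k$ and $l$.

\section{Introduction}

Choose a class $\beta$ on $X_{k,l}$ and integers $r,s\ge0$ with $c_1\cdot\beta-1=r+2s$. The Welschinger invariant $W(\beta;s)$ counts real rational $J$-holomorphic curves in the class $\beta$ through $r$ real points and $s$ pairs of conjugate points, for a generic real almost complex structure $J$. Each curve has the sign $(-1)^e$, where $e$ is its number of isolated real nodes \cite{Wel05}. The number of these real curves lies between $|W(\beta;s)|$ and the genus $0$ Gromov-Witten invariant $GW(\beta)$. For the plane itself we write $W_{d,s}=W(dH;s)$.

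This lower bound says something only if the signs do not cancel. Itenberg, Kharlamov and Shustin conjectured \cite[Conjecture 1]{IKS05} that, for every $k$ and every ample class $D$ on $X_k$,
\begin{equation}\label{eq:conj}
\lim_{p\to\infty}\frac{\log W(pD;0)}{p\log p}=c_1\cdot D.
\end{equation}
Here one has to assume $c_1\cdot D>0$, which is automatic when $k\le 9$. The conjecture predicts that real rational curves through real points exist, and that on a logarithmic scale they are as numerous as complex ones.

Our main result is the following estimate.

\begin{thm}\label{thm:main}
There exist $\epsilon>0$ and $C>0$ with the following property. Let $k,l\ge0$, let $\beta=(d;m,n)$ be a class on $X_{k,l}$ with $d\ge1$ and all $m_i,n_j\ge0$, and let $s\ge0$ satisfy $2s\le c_1\cdot\beta-1$. Put $\ell=|n|+s$, and assume that
\[
\max_i m_i\le\epsilon d\qquad\mbox{and}\qquad \ell\le\epsilon d.
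\]
Then $W(\beta;s)>0$, and
\[
W(\beta;s)=\frac{W_{d,0}}{m!\,n!}\left(\frac{W_{d,1}}{W_{d,0}}\right)^{\ell}e^{\theta}
\qquad\mbox{with}\qquad
|\theta|\le C\,\frac{\sum m_i^2+\ell^2}{d}.
\]
\end{thm}

The two plane invariants in this formula satisfy $\log W_{d,0}=3d\log d+O(d)$, and $W_{d,1}/W_{d,0}\asymp 1/d$ for large $d$. No condition is put on the \emph{sum} of the real multiplicities beyond $c_1\cdot\beta\ge1$. The theorem thus applies even when there is no point left to interpolate.

\begin{cor}\label{cor:IKS}
Let $D=(d;m,n)$ be a class on $X_{k,l}$ with $c_1\cdot D>0$, $0\le m_i\le\epsilon d$, $n_j\ge0$ and $|n|\le\epsilon d$. Then $W(pD;0)>0$ for all $p\ge1$, and
\[
\log W(pD;0)=(c_1\cdot D)\,p\log p+O_D(p)=\log GW(pD)+O_D(p).
\]
In particular, on $X_k$ the relation \eqref{eq:conj} holds:
\begin{enumerate}
\item for every $k$, on an open cone of ample classes;
\item if $k\ge3/\epsilon$, for every class $D=dH-m\sum E_i$ with $m\ge0$ and $c_1\cdot D>0$;
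\item for all classes in the cone $\{m_i\ge0,\ c_1\cdot D>0\}$ outside a subcone of relative volume at most $k(1-\epsilon/3)^k$.
\end{enumerate}
\end{cor}

Theorem \ref{thm:main} also gives information on the plane itself.

\begin{cor}\label{cor:plane}
If $1\le s\le\epsilon d/2$, then
\[
W_{d,0}>W_{d,1}>\dots>W_{d,s}>0\qquad\mbox{and}\qquad\log W_{d,s}=(3d-s)\log d+O(d).
\]
\end{cor}

\begin{rem}
We do not prove the conjecture in full. A class with $c_1\cdot D>0$ has fewer than $3/\epsilon$ multiplicities above $\epsilon d$, but our argument allows none. The constant $\epsilon$ is effective in principle, and we have not computed it.
\end{rem}

\begin{rem}
Some restriction on the non-real points is necessary for positivity. For example $W_{7,10}=-14336$, see \cite{Wel07,ABL}.
\end{rem}

\medskip
\noindent{\bf Context and relation to other works.}
Itenberg, Kharlamov and Shustin proved \eqref{eq:conj} for $k\le3$ in \cite{IKS04}, and then for $k\le7$ in \cite{IKS13a,IKS13b,IKS15}. We refer to \cite{Bru15} for another approach, which reaches del~Pezzo surfaces of degree $1$. These works write the invariant as a sum of non-negative terms. Positivity and monotonicity in $s$ were obtained in \cite{IKS04} for a small bounded number of conjugate pairs. The surgery formula of \cite{Bru18} carries positivity from one real structure to another, once it is known for the first.

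For large $k$ the invariants are determined by Solomon's open WDVV relations \cite{HS,Che,CZ}, in which terms of both signs occur. We extract analytic information from these relations. The generating polynomial of the invariants of degree $d$ turns out to have no zero in a region independent of $d$ and $k$ (Theorem \ref{thm:zerofree}), and this forces the positivity of its coefficients. Non-real blown-up points are reduced to real ones by the surgery formula.

Several of our tools come from elsewhere. The derivative of the open potential is used as a spectral parameter. This is the link between the open WDVV equations and Dubrovin's superpotentials studied in \cite{Alc,Alm}, and the resulting linear system is Dubrovin's second structure connection \cite{Dub}. For the modular description of its solutions on $\CP^2$, see \cite{Dub,Mil}. Singularity analysis of the closed WDVV equation goes back to \cite{DI}. The last step of the proof is the usual non-vanishing argument for polymer models \cite{GK,Dob}.

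\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:W} introduces the generating polynomials and derives a linear differential system from Solomon's relations. This system is studied in Section \ref{sec:zero}, uniformly in $k$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and its corollaries in Section \ref{sec:appl}. Section \ref{sec:comp} checks the system in low degree.

\section{Welschinger invariants of blow-ups}\label{sec:W}

\subsection{Preliminaries}
We use the following facts, for which we refer to \cite{GP,DH} and \cite[Section 5]{CZ}.
\begin{itemize}
\item[(B1)] The invariants are symmetric in the $m_i$. A class with a non-zero invariant is either one of $E_i,G_j,\overline G_j$, or has $d\ge1$ and non-negative multiplicities. One has $W(E_i;0)=GW(E_i)=1$.
\item[(B2)] A blown-up point of multiplicity $0$ can be forgotten, and one of multiplicity $1$ can be traded for an interpolated point. Thus $W(d;m,(n,1);s)=W(d;m,n;s+1)$, and $W(d;(m,1),n;s)=W(d;m,n;s)$ if the latter involves at least one real point. The same holds for $GW$.
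\end{itemize}

\begin{lemma}\label{lem:GW}
One has $m!\,GW(d;m)\le GW(dH)\le C^d(3d-1)!$.
\end{lemma}
\begin{proof}
The second inequality is in \cite{DI}. For the first we argue as in \cite[Lemma 5]{IKS04}. Take a generic almost complex structure on $X_k$ that is standard near the $E_i$. The curves counted by $GW(d;m)$ are immersed and transverse to the $E_i$. Blow them down and label their branches at the blown-up points, which can be done in $m!$ ways. We get $m!\,GW(d;m)$ solutions of an interpolation problem in $\CP^2$ through $3d-1$ points, some of which coincide. The marked points on the source are distinct and the normal bundle has degree $3d-2$, so these solutions are regular. They survive when the points are moved to general position, where every solution counts for $+1$.
\end{proof}

\subsection{Generating polynomials and surgery}
Put $N=3d-1$, and define on $X_k$
\[
\Omega_d(x,u)=\sum_m W(d;m;0)\,x^m\frac{u^{N-|m|}}{(N-|m|)!},
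\qquad F_d(x)=\Omega_d\Big(x,1-\sum x_i\Big).
\]
Since $\Omega_d$ is homogeneous, we have
\begin{equation}\label{eq:v}
\Omega_d(x,u)=v^NF_d(x/v)\qquad\mbox{with}\qquad v=u+\sum x_i.
\end{equation}

The surface $X_{k,l+1}$ is obtained from $X_{k+2,l}$ by a surgery along a real Lagrangian sphere. The surgery formula, in the form of \cite[Proposition 2.3]{Bru20}, reads
\begin{equation}\label{eq:surgery}
W(d;m,(n,p);s)=\sum_{i=-p}^p(-1)^i\,W(d;(m,p-i,p+i),n;s).
\end{equation}
The polynomial $F_d(x,\xi_1,-\xi_1,\dots,\xi_l,-\xi_l)$ attached to $X_{k+2l}$ is even in each $\xi_j$. We denote it by $F_d(x,z)$, where $z_j=-\xi_j^2$.

\begin{lemma}\label{lem:F}
With $r=N-|m|-2|n|$ and $v$ as in \eqref{eq:v}, one has
\[
\sum_{m,n}W(d;m,n;0)\,x^mz^n\frac{u^r}{r!}=v^NF_d(x/v,z/v^2).
\]
No monomial of $F_d(x,z)$ has degree exactly $1$ in some $x_i$. The constant term is $W_{d,0}/N!$, and the coefficient of $z_j$ is $W_{d,1}/(N-2)!$.
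\end{lemma}
\begin{proof}
By \eqref{eq:surgery}, substituting $(\xi,-\xi)$ for two variables of $\Omega_d$ gives the generating polynomial of the surface with one more conjugate pair, in the variable $-\xi^2$. This substitution removes the two variables from $v$, whence the formula. By (B2), the polynomial $(\partial_{x_i}-\partial_u)\Omega_d$ vanishes on $x_i=0$, and so does $\partial_{x_i}F_d$. The last sentence also follows from (B2).
\end{proof}

\subsection{Solomon's relations}
Let $X$ be a compact real symplectic $4$-manifold with connected real part, and put $\mathfrak d\beta=\beta-\mathrm{conj}_*\beta$. Let $\Omega$ and $\Omega^+$ be the series $\sum_\beta W(\beta;s)\,e^\beta u^r/r!$ for $s=0$ and $s=1$ respectively. Let $D_a$ be the derivation that multiplies $e^\beta$ by $a\cdot\beta$. The case of one conjugate pair in \cite[Theorem 1, (SWDVV1)]{CZ}, proved in \cite{Che}, states that for anti-invariant classes $a$ and $b$
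\begin{multline}\label{eq:CZ}
D_a\Omega_u\,D_b\Omega_u-\Omega_{uu}\,D_aD_b\Omega\\
=(a\cdot b)\,\Omega^+_u+\sum_\beta(-1)^{(\mathfrak d\beta)^2/2}(a\cdot\beta)(b\cdot\beta)\,GW(\beta)\,e^{\mathfrak d\beta}\,T_\beta .
\end{multline}
Here $T_\beta=1$ if $c_1\cdot\beta=2$, $T_\beta=-D_\beta\Omega_u$ if $c_1\cdot\beta=1$, and $T_\beta=0$ otherwise.

From now on $X=X_k$, and we specialize $e^{(d;m)}=x^m$. Then $\Omega=\sum x_i^{-1}+\sum_{d\ge1}\Omega_d$ and $D_{E_i}=x_i\partial_{x_i}$. Let $*$ be the small quantum product of $X_k$ in which the class $\beta$ has the weight
\[
Q_\beta=(-\tfrac12)^{c_1\cdot\beta}\,GW(\beta)\,x^{2m}.
\]
Explicitly, for $a,b\in H^2(X_k)$,
\begin{align*}
a*b&=(a\cdot b)\,\pt+\sum_{c_1\cdot\beta=1}Q_\beta(a\cdot\beta)(b\cdot\beta)\,\beta+\sum_{c_1\cdot\beta=2}Q_\beta(a\cdot\beta)(b\cdot\beta)\,1,\\
a*\pt&=\sum_{c_1\cdot\beta=2}Q_\beta(a\cdot\beta)\,\beta+\sum_{c_1\cdot\beta=3}Q_\beta(a\cdot\beta)\,1 .
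\end{align*}
Define a linear map $b\mapsto Y_b$ on $H^*(X_k)$ by
\[
Y_1=u,\qquad Y_b=\tfrac12D_b\Omega\quad\mbox{for }b\in H^2(X_k),\qquad Y_\pt=\tfrac14\Omega^+ .
\]
The series $\nu=\Omega_u$ equals $u+\sum x_i$ up to terms of degree at least $4$, so $(\nu,x)$ are formal coordinates. A prime denotes the derivative with respect to $\nu$ at fixed $x$.

\begin{prop}\label{prop:linear}
In the coordinates $(\nu,x)$, one has for $b\in H^{2p}(X_k)$
\begin{equation}\label{eq:lin}
\nu Y_b'-Y'_{c_1*b}=(p-\tfrac12)\,Y_b,\qquad\qquad x_i\partial_{x_i}Y_b=-2\,Y'_{E_i*b}.
\end{equation}
\end{prop}
\begin{proof}
We first show that, in the coordinates $(u,x)$ and for $a\in H^2(X_k)$,
\begin{equation}\label{eq:open}
D_a\nu\;\partial_uY_b-\partial_u\nu\;D_aY_b=2\,\partial_uY_{a*b}.
\end{equation}
This is obvious for $b=1$. For $b\in H^2(X_k)$ it is \eqref{eq:CZ}, since $\mathfrak d\beta=2\beta$.

For $b=\pt$, apply \eqref{eq:CZ} on $X_{k,1}$ to the classes $a$ and $G+\overline G$, and take the coefficient of $z=e^{-G-\overline G}$. By (B2), the series $\Omega$ of $X_{k,1}$ is $\Omega+z\Omega^++O(z^2)$. The only classes that contribute to the sum are $\beta-G$ and $\beta-\overline G$ with $\beta\in H_2(X_k)$, and their sign is $-1$. After division by $2$ we get
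\begin{multline*}
D_a\Omega_u\,\Omega^+_u-\Omega_{uu}D_a\Omega^+\\
=\sum_{c_1\cdot\beta=2}(a\cdot\beta)GW(\beta)x^{2m}D_\beta\Omega_u-\sum_{c_1\cdot\beta=3}(a\cdot\beta)GW(\beta)x^{2m},
\end{multline*}
which is \eqref{eq:open}.

Now divide \eqref{eq:open} by $\partial_u\nu$. For $a=E_i$ this gives the second equation of \eqref{eq:lin}. For $a=c_1$ it gives the first, because $D_{c_1}\nu=2\nu+u\partial_u\nu$ and $D_{c_1}Y_b=(2p-1)Y_b+u\partial_uY_b$.
\end{proof}

In order to have estimates independent of $k$, we remove the terms that are linear or singular in $x$. Put
\[
V=Y_1+\sum x_i,\qquad Z_i=Y_{E_i}+\frac1{2x_i}-\frac{x_i\nu}2,\qquad \Y=(V,Y_H,Y_\pt,Z_1,\dots,Z_k).
\]
These are power series in $(\nu,x)$, and $V$ is the variable $v$ of \eqref{eq:v}. Let $R(a,b)$ be the part of $a*b$ that comes from classes with $d\ge1$ and $m\neq0$. The only other classes that contribute to $*$ are $H$ and the $E_i$, with $Q_H=-1/8$ and $Q_{E_i}=-1/(2x_i^2)$. So the first equation of \eqref{eq:lin} becomes
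\begin{equation}\label{eq:sys}
\begin{aligned}
\nu V'-3Y_H'+\textstyle\sum Z_i'&=-\tfrac12V,\\
\nu Y_H'-3Y_\pt'&=\tfrac12Y_H+Y'_{R(c_1,H)},\\
\nu Y_\pt'+\tfrac38V'&=\tfrac32Y_\pt+Y'_{R(c_1,\pt)},\\
Z_i'&=-2x_i^2\left(Y_\pt'-\nu Z_i'+\tfrac12Z_i-\tfrac14x_i\nu+Y'_{R(c_1,E_i)}\right).
\end{aligned}
\end{equation}
Each $Y'_{R(a,b)}$ is a linear combination of $V'$, $Y_H'$ and the $Z_j'+x_j/2$.

Let $\N=\sum x_i\partial_{x_i}$ and $E=\sum E_i$. Summing the second equation of \eqref{eq:lin} over $i$ gives, at $\nu=0$,
\begin{equation}\label{eq:init}
\begin{gathered}
\N V=-2\sum Z_i',\qquad \N Y_b=-2Y'_{R(E,b)}\quad(b=H,\pt),\\
(\N+1)Z_i=-6Y'_{R(H,E_i)}.
\end{gathered}
\end{equation}
For the last identity we used $E=3H-c_1$ and the first equation of \eqref{eq:lin} for $b=E_i$.

\section{A zero-free region}\label{sec:zero}

Given radii $\rho=(\rho_1,\dots,\rho_k)$, let $\A_\rho$ be the Banach algebra of power series $f=\sum f_ax^a$ with finite norm $\|f\|_\rho=\sum|f_a|\rho^a$. On $\A_\rho^{k+3}$ we use the sum of the norms of the entries. We put $\delta=(\sum\rho_i^2)^{1/2}$. The aim of this section is the following result.

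\begin{thm}\label{thm:zerofree}
There exist $\delta_0,v_c>0$ and $d_0$ such that, for all $k$, all $d\ge d_0$ and all $\rho$ with $\delta\le\delta_0$,
\[
\left\|\log\big(F_d/F_d(0)\big)\right\|_\rho\le d.
\]
For $d\ge d_0$, the numbers $W_{d,0}$ and $W_{d,1}$ are positive and satisfy
\[
\frac{W_{d,0}}{N!}\asymp d^{-5/2}v_c^{-N},\qquad\frac{W_{d,1}}{(N-2)!}\asymp d^{-3/2}v_c^{-N}.
\]
\end{thm}

\subsection{The system at $x=0$}
A superscript $0$ denotes the value at $x=0$. One has $Z_i^0=0$. Put $\vartheta=\nu\,d/d\nu$. Differentiating the second line of \eqref{eq:sys} once and the third line twice gives
\begin{equation}\label{eq:hyp}
(\vartheta+\tfrac12)^2V^0=9\,(Y_\pt^0)'',\qquad(\vartheta+\tfrac12)^3V^0=-\tfrac{27}8(V^0)''' ,
\end{equation}
with $V^0=\nu+O(\nu^4)$.

Let $a=\sqrt3/2$ and $\tau_0=-\frac12+ia$. We identify the upper half-plane with the unit disc by $w=(\tau-\tau_0)/(\tau-\overline\tau_0)$. The ray $\tau=-\frac12+it$, $t\ge a$, corresponds to $[0,1)$. Let $j$ be the modular invariant and $\eta$ Dedekind's function. Let $\nu(w)$ be the holomorphic cube root of $-j/512$ that is positive on $(0,1)$. It has a simple zero at $0$, and $\nu(\omega w)=\omega\nu(w)$ for $\omega=e^{2\pi i/3}$. The equality $\nu^3=-27/8$ holds exactly at the points of the modular orbit of $i$. These are the critical points of $\nu$, and they are simple.

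\begin{lemma}\label{lem:plane}
As a function of $w$, the series $V^0$ is a constant multiple of $(\tau^2+\tau+1)\eta(\tau)^4$. So it is holomorphic in the unit disc and vanishes only at $0$. It has a critical point $w_c\in(0,1)$, with value $v_c>0$, such that:
\begin{enumerate}
\item $\nu^3\ne-27/8$ on the circle $|w|=w_c$;
\item $|V^0(w_ce^{i\varphi})|\ge v_c\,e^{c\varphi^2}$ for $|\varphi|\le\pi/3$;
\item the continuations of $Y^0_H$ and $Y^0_\pt$ along $[0,w_c]$ have positive derivatives at $w_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g=E_4/\eta^8$, where $E_4$ is the Eisenstein series, so that $g^3=j$. Put $\partial=(2\pi i\eta^4)^{-1}d/d\tau$. Ramanujan's identities give $(\partial g)^2=(g^3-1728)/9$, and $\partial^2f=-gf/144$ for $f=\eta^2$ and $f=\tau\eta^2$. Hence $\eta^4$, $\tau\eta^4$ and $\tau^2\eta^4$ solve
\[
\partial^3f+\tfrac1{36}\,g\,\partial f+\tfrac1{72}(\partial g)f=0.
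\]
In the variable $g$ this reads $(g\frac d{dg}+\frac12)^3f=1728\,\frac{d^3f}{dg^3}$, which is the second equation of \eqref{eq:hyp} since $g^3=-512\nu^3$.

The function $(\tau-\overline\tau_0)^2\eta^4$ is an eigenfunction of the rotation $w\mapsto\omega w$ and does not vanish at $0$. So it is a function of $w^3$. It follows that $(\tau^2+\tau+1)\eta^4=w\,(\tau-\overline\tau_0)^2\eta^4$ is proportional to $\nu+O(\nu^4)$, hence to $V^0$.

Write $\tau=-\frac12+\xi+iy$ and $q=e^{2\pi i\tau}$. Then $\log|\eta|^4=-\pi y/3+e(\xi,y)$, where
\[
e=-4\,\mathrm{Re}\sum_{n\ge1}\frac{\sigma_1(n)}n\,q^n
\]
is even in $\xi$. Termwise bounds give:
\begin{itemize}
\item $|e|\le0.018$ for $y\ge a$;
\item $|e_y|\le0.014$ and $|e_{\xi\xi}|\le0.086$ for $y\ge1.2$;
\item $|e_y|,|e_{yy}|\le0.001$ for $y\ge2.2$.
\end{itemize}
On the ray, $V^0$ is positive and
\[
\frac d{dt}\log V^0=\frac{2t}{t^2-a^2}-\frac\pi3+e_y .
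\]
This is positive at $t=2.2$ and negative at $t=2.3$. Let $t_c$ be a zero in between, and $w_c$ the corresponding point.

By rotation and conjugation, it is enough to prove (1) and (2) on the sixth of the circle $|w|=w_c$ that joins the ray to the geodesic through $\tau_0$ and $i$. In the $\tau$-plane this circle has its top at $-\frac12+it_c$ and radius $\frac12(t_c-a^2/t_c)<1$. So our arc lies in the standard fundamental domain, and on it
\[
a\le y\le t_c,\qquad\xi^2\le2(t_c-y).
\]
The arc misses $i$, because $|w(i)|=2-\sqrt3<w_c$. This proves (1).

We have $|\tau^2+\tau+1|=4ay|w|/(1-|w|^2)$. So on the circle $\log|V^0|=\phi(y)+e+\mathrm{const}$, with $\phi(y)=\log y-\pi y/3$. The function $\phi$ is concave, with $\phi(a)>-1.06$ and $\phi(t_c)<-1.51$. Hence $\phi(y)-\phi(t_c)\ge0.3\,(t_c-y)$ on the arc. The bounds on $e$ give $|e(\xi,y)-e(0,t_c)|\le0.1\,(t_c-y)$, by the first bound if $y\le1.2$ and by the second if $y\ge1.2$. Therefore
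\[
\log|V^0/v_c|\ge0.2\,(t_c-y)\ge c\varphi^2,
\]
which is (2).

For (3), note that $(V^0)'=0$ at $w_c$. The first line of \eqref{eq:sys} then gives $(Y_H^0)'=v_c/6>0$. The derivative of the third line and \eqref{eq:hyp} give
\[
(Y^0_\pt)'=\frac{2\nu v_c}9\left[\frac14+\Big(1+\frac{27}{8\nu^3}\Big)\frac{\nu^2(V^0)''}{V^0}\right]\quad\mbox{at }w_c.
\]
At this point $|q|<10^{-6}$, so that $\nu^3>1000$ and $\frac d{dt}\log\nu>2.09$. Moreover
\[
\frac{d^2}{dt^2}\log V^0=-\frac{2(t_c^2+a^2)}{(t_c^2-a^2)^2}+e_{yy}>-0.67 .
\]
Hence $\nu^2(V^0)''/V^0>-0.16$, and the bracket is positive.
\end{proof}

\subsection{Perturbation}
Fix a closed annulus around the circle $|w|=w_c$ on which $\nu^3\ne-27/8$, and let $\Delta$ be the disc bounded by its outer circle. Let $\D$ be a slightly smaller disc with small discs removed around the points where $\nu^3=-27/8$. We choose $\D$ connected, invariant under $\omega$, and containing $0$ and the circle $|w|=w_c$.

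\begin{prop}\label{prop:pert}
If $\delta$ is below an absolute constant, then $\Y(\nu(w),x)$ extends to a holomorphic function $\D\to\A_\rho^{k+3}$, and $\|\Y-\Y^0\|_\rho\le C\delta^2$ on $\D$.
\end{prop}
\begin{proof}
{\bf Step 1: the coefficients.}
A class that contributes to $R(a,b)$ has $\max(1,3d-3)\le|m|<3d$. By Lemma \ref{lem:GW} and the multinomial formula, the sum of the $\|Q_\beta\|_\rho$ over classes with given $d$ and $|m|$ is at most $C^d(3d-1)!\,\delta^{2|m|}/|m|!$. Hence
\[
\sum_\beta d^3\,\|Q_\beta\|_\rho\le C\delta^2 ,
\]
the sum being over the contributing classes. For such a class, $|a\cdot\beta|\le3d$ when $a\in\{c_1,H,E\}$. Also $H\cdot\beta+\sum E_i\cdot\beta\le4d$ and $\|Y'_\beta\|_\rho\le3d(1+\|\Y'\|_\rho)$. So for these three classes $a$,
\begin{equation}\label{eq:R}
\sum_{b\in\{H,\pt,E_1,\dots,E_k\}}\|Y'_{R(a,b)}\|_\rho\le C\delta^2(1+\|\Y'\|_\rho).
\end{equation}
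Since $\sum\|x_i^2\|_\rho=\delta^2$, the system \eqref{eq:sys} takes the form
\[
(A_0+A_1)\Y'=(B_0+B_1)\Y+\mathbf f ,
\]
where $A_0,B_0$ do not depend on $x$, and $A_1,B_1,\mathbf f$ have norm $O(\delta^2)$ for bounded $\nu$. The matrix $A_0$ is block triangular. Its diagonal blocks are the identity and a $3\times3$ matrix of determinant $\nu^3+27/8$. So $A_0^{-1}$ is bounded on $\D$ independently of $k$, and the same holds for $(A_0+A_1)^{-1}$.

\smallskip
{\bf Step 2: the initial value.}
Set $\nu=0$ and work modulo a power of the ideal $(x_1,\dots,x_k)$, so that all norms are finite. By Step 1 and the last line of \eqref{eq:sys},
\[
\|\Y'\|_\rho\le C(1+\|\Y\|_\rho),\qquad\sum\|Z_i'\|_\rho\le C\delta^2(1+\|\Y\|_\rho).
\]
The operator $\N+1$ does not decrease the norm, and neither does $\N$ on series without constant term. So \eqref{eq:init} and \eqref{eq:R} give
\[
\|\Y-\Y^0\|_\rho\le C\delta^2(1+\|\Y\|_\rho).
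\]
As $\Y^0=(0,0,\frac14,0,\dots,0)$ at $\nu=0$, this implies $\|\Y-\Y^0\|_\rho\le C\delta^2$. The bound does not depend on the truncation, so it holds for the full series.

It follows that $\Y$ is the Taylor series of an $\A_\rho^{k+3}$-valued solution of \eqref{eq:sys}. This solution continues along every path in $\D$. By Gronwall's lemma, $\|\Y-\Y^0\|_\rho\le C\delta^2$ along paths of bounded length.

\smallskip
{\bf Step 3: there is no monodromy.}
An element of $\A_\rho$ is determined by its germ at $0$. So we may fix $k$ and take $x\in\C^k$ as small as we like. The only zeros of $\det(A_0+A_1)$ in a given large disc of the $\nu$-plane are then three simple zeros $u_1(x),u_2(x),u_3(x)$, close to the roots of $\nu^3+27/8$.

Suppose first that no $x_i$ vanishes. Then each $u_h(x)$ is a simple eigenvalue of $c_1*$. This operator is self-adjoint for the Poincar\'e pairing, and the operator equal to $p-1$ on $H^{2p}$ is skew-adjoint. So the residue at $u_h(x)$ of the first system in \eqref{eq:lin} has rank $1$ and trace $1/2$. All solutions are therefore holomorphic functions of $\sqrt{\nu-u_h(x)}$ near $u_h(x)$.

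Let $\phi_x$ be the polynomial of degree at most $3$ with $\phi_x(0)=0$ and $\phi_x(u_h(0))=u_h(x)$. It is close to the identity. Put
\[
\widetilde\Y(w,x)=\Y\big(\phi_x(\nu(w)),x\big).
\]
All zeros of $\phi_x(\nu(w))-u_h(x)$ in $\Delta$ are double, and they do not move with $x$. Hence $\widetilde\Y$ has only removable singularities, and it is holomorphic on the simply connected disc $\Delta$. By continuity and Cauchy's formula it is holomorphic in $(w,x)$, also where some $x_i$ vanishes.

Finally, $\nu$ has no critical point on $\overline\D$. So for $w\in\D$ there is a unique $\widetilde w$ close to $w$ with $\phi_x(\nu(\widetilde w))=\nu(w)$. Then $\Y(\nu(w),x)=\widetilde\Y(\widetilde w,x)$ is single-valued.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zerofree}}
{\bf Step 1: an integral formula.}
Let $L$ be an upper bound for $|V^0|$ on $\Delta$, and apply Proposition \ref{prop:pert} with the radii $3L\rho$. If $f\in\A_{3L\rho}$ and $\lambda\in\A_\rho$ has norm at most $2L$, then $\|f(\lambda x)\|_\rho\le\|f\|_{3L\rho}$. Moreover $f(\lambda x)$ is Lipschitz in $\lambda$, with constant $C\|f\|_{3L\rho}$. By the contraction principle, the equation
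\[
\lambda=V(\nu(w),\lambda x)
\]
has a holomorphic solution $\lambda\colon\D\to\A_\rho$ with $\lambda=V^0+O(\delta^2)$. Put
\[
\chi(w)=Y_H(\nu(w),\lambda(w)x)=Y_H^0+O(\delta^2).
\]
We claim that
\begin{equation}\label{eq:contour}
\frac{dN}2\,F_d=\frac1{2\pi i}\oint_{|w|=w_c}\lambda(w)^{-N}\,\frac{d\chi}{dw}\,dw .
\end{equation}

It suffices to check this for small $x\in\C^k$. Solve $\widetilde\lambda=\widetilde V(\widetilde w,\widetilde\lambda x)$ for $\widetilde w\in\Delta$. The solution is holomorphic and close to $V^0$, so its only zero is a simple one at $\widetilde w=0$. By \eqref{eq:v}, near that point
\[
\widetilde Y_H(\widetilde w,\widetilde\lambda x)=\tfrac12\sum_{d\ge1}d\,F_d(x)\,\widetilde\lambda^{3d-1}.
\]
So the form $\widetilde\lambda^{-N}d\widetilde Y_H$ has a single pole in $\Delta$, with residue $dNF_d(x)/2$. The right-hand side of \eqref{eq:contour} is its integral over a loop close to the circle $|\widetilde w|=w_c$. This proves the claim.

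All terms of $\Omega$ have degree $2$ modulo $3$. Hence $\lambda(\omega w)=\omega\lambda(w)$ and $\chi(\omega w)=\omega^2\chi(w)$, and the form in \eqref{eq:contour} is invariant under $w\mapsto\omega w$.

\smallskip
{\bf Step 2: the saddle point.}
By Lemma \ref{lem:plane}(2), the critical point $w_c$ of $V^0$ is non-degenerate. So the equation $\frac{d\lambda}{dw}(\w)=0$ has a solution $\w=w_c+O(\delta^2)$ in $\A_\rho$. Here holomorphic functions are evaluated on elements of $\A_\rho$ by their Taylor series.

The integral \eqref{eq:contour} is a Laurent coefficient. So we may compute it by substituting $\w e^{i\varphi}$ for $w$. Write
\[
\frac{\lambda(\w e^{i\varphi})}{\lambda(\w)}=\frac{V^0(w_ce^{i\varphi})}{v_c}\,\big(1+h(\varphi)\big).
\]
The function $h$ is holomorphic and $O(\delta^2)$ in a fixed neighborhood of the real axis, and it vanishes to order $2$ at $0$. Hence $\|h(\varphi)\|_\rho\le C\delta^2\varphi^2$. Let $\gamma(\varphi)$ be the value of $w\,d\chi/dw$ at $\w e^{i\varphi}$. Then
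\[
\frac{dN}2F_d=\frac3{2\pi}\,\lambda(\w)^{-N}I_d,\qquad
I_d=\int_{-\pi/3}^{\pi/3}\gamma\,(1+h)^{-N}\left(\frac{V^0(w_ce^{i\varphi})}{v_c}\right)^{-N}d\varphi .
\]
We have $\gamma=\gamma^0+O(\delta^2)$ and $\|(1+h)^{-N}-1\|_\rho\le CN\delta^2\varphi^2e^{CN\delta^2\varphi^2}$. With Lemma \ref{lem:plane}(2) this gives, for small $\delta$,
\[
\|I_d-I_d^0\|_\rho\le C\delta^2N^{-1/2}.
\]
On the other hand $\gamma^0(0)>0$ by Lemma \ref{lem:plane}(3), and $\log(V^0(w_ce^{i\varphi})/v_c)$ is a positive multiple of $\varphi^2$ up to $O(\varphi^3)$. By Laplace's method, $N^{1/2}I_d^0$ has a positive limit. Therefore, for $d\ge d_0$,
\[
\frac{F_d}{F_d(0)}=\left(\frac{\lambda(\w)}{v_c}\right)^{-N}\big(1+O(\delta^2)\big),\qquad\mbox{with}\quad\frac{\lambda(\w)}{v_c}=1+O(\delta^2).
\]
The logarithm of this element has norm $O(d\delta^2)$, which is at most $d$ if $\delta_0$ is small enough.

The same computation gives $F_d(0)\asymp d^{-5/2}v_c^{-N}$. Finally, $W_{d,1}/(N-2)!$ is the coefficient of $(V^0)^{N-2}$ in $4Y^0_\pt$. It is therefore equal to
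\[
\frac4{2\pi i(N-2)}\oint_{|w|=w_c}(V^0)^{-(N-2)}\,dY^0_\pt ,
\]
and Laplace's method applies again thanks to Lemma \ref{lem:plane}(3). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By (B2) we may assume that $s=0$, so that $\ell=|n|$. We may also assume that all $m_i$ and $n_j$ are positive. If $k=l=0$, the statement is the positivity of $W_{d,0}$, which is proved in \cite{IKS03}. Otherwise $d\ge1/\epsilon$, so we can make $d$ as large as needed by decreasing $\epsilon$. Put
\[
M=N-2|n|,\qquad\Sigma=\frac{\sum m_i^2+|n|^2}d,\qquad\kappa=N(N-1)\frac{W_{d,1}}{W_{d,0}} .
\]
We have $M\ge\max(d,|m|)$ and $1/d\le\Sigma\le4\epsilon d$. By Theorem \ref{thm:zerofree}, $\kappa$ is positive and $\kappa\asymp d$.

Write
\[
F_d(x,z)=F_d(0)\exp\Big(\sum\psi_{a,b}\,x^az^b\Big).
\]
The coefficients $\psi_{a,b}$ are real. By Lemma \ref{lem:F}, the linear part of the exponent is $\kappa\sum z_j$, and $\psi_{a,b}=0$ as soon as some $a_i$ equals $1$. Theorem \ref{thm:zerofree} for $X_{k+2l}$ gives
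\begin{equation}\label{eq:psi}
\sum|\psi_{a,b}|\,\rho^a\sigma^b\le d\qquad\mbox{whenever}\qquad\sum\rho_i^2+2\sum\sigma_j\le\delta_0^2 .
\end{equation}

\subsection{A sum over sets of branches}
Let $S$ be the disjoint union of sets $S_i$ of size $m_i$ and sets $S'_j$ of size $n_j$. A subset $P\subset S$ has \emph{type} $(a,b)$ if $|P\cap S_i|=a_i$ and $|P\cap S'_j|=b_j$. For $t>0$ and $|P|\ge2$, give $P$ the weight
\[
\zeta(P)=a!\,b!\,\psi_{a,b}\,t^{-|a|}\kappa^{-|b|}.
\]
For $T\subset S$, let $\Xi_T(t)$ be the sum of the products $\prod\zeta(P)$ over all families of pairwise disjoint subsets of $T$ of size at least $2$. The empty family contributes $1$.

\begin{lemma}\label{lem:polymer}
One has
\[
m!\,n!\,W(\beta;0)=F_d(0)\,\kappa^{|n|}\int_0^\infty e^{-t}\,t^M\,\Xi_S(t)\,dt .
\]
\end{lemma}
\begin{proof}
Let $f_{a,b}$ be the coefficients of $F_d(x,z)$. Expanding the powers of $v$ in Lemma \ref{lem:F} gives
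\[
m!\,n!\,W(\beta;0)=\sum_{a\le m}(M-|a|)!\,\binom ma\,a!\,n!\,f_{a,n}.
\]
The factor $\binom ma$ counts the subsets of $S$ of type $(a,n)$. By the exponential formula, $a!\,n!\,f_{a,n}/F_d(0)$ is a sum over the partitions of such a subset, in which a block of type $(a',b')$ has weight $a'!\,b'!\,\psi_{a',b'}$. A singleton has weight $0$ in $S_i$ and weight $\kappa$ in $S'_j$. It remains to write $(M-|a|)!=\int_0^\infty e^{-t}t^{M-|a|}dt$.
\end{proof}

\subsection{The weights are small}
For $p\in S$, put
\[
\alpha_p=\sum_{P\ni p}2^{|P|}\,|\zeta(P)| .
\]

\begin{lemma}\label{lem:small}
If $\epsilon$ is small enough and $t\ge M/10$, then $\alpha_p\le1/2$ for all $p$, and $\sum_p\alpha_p\le C\Sigma$.
\end{lemma}
\begin{proof}
Put $x_i=2m_i/t$, $z_j=2n_j/\kappa$, and $\mu^2=\sum x_i^2+2\sum z_j$. Since $\sum m_i^2\le3\epsilon d^2$,
\[
\mu^2\le C\Big(\frac{\sum m_i^2}{d^2}+\frac{|n|}d\Big)\le C\epsilon .
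\]
So we may assume that $\mu\le\delta_0/4$.

Let $p\in S_i$. There are $\frac{a_i}{m_i}\binom ma\binom nb$ subsets of type $(a,b)$ that contain $p$. Hence
\[
\alpha_p\le\frac1{m_i}\sum a_i\,|\psi_{a,b}|\,x^az^b .
\]
Only terms with $a_i\ge2$ occur. Apply \eqref{eq:psi} to the radii $(x,z)$, with $x_i$ replaced by $\delta_0/2$. As $a_i(2x_i/\delta_0)^{a_i}\le Cx_i^2$, we obtain
\[
\alpha_p\le C\,d\,x_i^2/m_i\le C\,m_i/d .
\]

Let $p\in S'_j$. In the same way
\[
\alpha_p\le\frac1{n_j}\sum b_j\,|\psi_{a,b}|\,x^az^b ,
\]
where now the sum runs over the terms with $b_j\ge1$ and $h=|a|+2|b|-2\ge2$. Note that $b_j\le h$. Put $K=\delta_0/(2\mu)\ge2$. Apply \eqref{eq:psi} to the radii $(Kx,K^2z)$, with $\delta_0^2/4$ added to $K^2z_j$. The value of each monomial at $(x,z)$ is at most $4z_j\delta_0^{-2}K^{-h}$ times its value at these radii. Since $hK^{-h}\le CK^{-2}$, we obtain
\[
\alpha_p\le C\,d\,z_j\mu^2/n_j\le C\mu^2 .
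\]

In both cases $\alpha_p\le C\epsilon$. Summing over $p$ gives $C(\sum m_i^2/d+|n|\mu^2)\le C\Sigma$.
\end{proof}

\subsection{End of the proof}
Let $t\ge t_0=M/10$. For $p\in T\subset S$ we have
\[
\Xi_T=\Xi_{T\setminus p}+\sum_{p\in P\subset T}\zeta(P)\,\Xi_{T\setminus P}.
\]
We claim that $\Xi_T>0$ and $|\Xi_T/\Xi_{T\setminus p}-1|\le\alpha_p$. This follows by induction on $|T|$, since the induction hypothesis and the bound $\alpha\le1/2$ give $\Xi_{T\setminus P}\le2^{|P|-1}\,\Xi_{T\setminus p}$. Removing the elements of $S$ one at a time, we find
\[
e^{-C\Sigma}\le\Xi_S(t)\le e^{C\Sigma}\qquad\mbox{for }t\ge t_0 .
\]

The same upper bound holds for the sum $\Xi^+_S$ formed with the weights $|\zeta(P)|$. Since $|m|\le M$, the function $t^M\Xi_S^+(t)$ is a polynomial with non-negative coefficients. So for $t\le t_0$,
\[
|t^M\Xi_S(t)|\le t_0^M\,e^{C\Sigma},\qquad\mbox{while}\qquad t_0^M\le(e/10)^MM!\le e^{-d}M!.
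\]
The interval $[0,t_0]$ thus contributes at most $e^{C\Sigma-d}M!$ in absolute value to the integral of Lemma \ref{lem:polymer}. It contributes at most $e^{-d}M!$ to $\int_0^\infty e^{-t}t^Mdt=M!$.

Choose $\epsilon$ so small that $C\Sigma\le d/4$. The integral of Lemma \ref{lem:polymer} is then $M!\,e^{O(\Sigma)}(1+O(e^{-d/2}))$. As $d$ is large and $\Sigma\ge1/d$, it is positive and equal to $M!\,e^{O(\Sigma)}$. Finally,
\[
F_d(0)\,\kappa^{|n|}M!=W_{d,0}\left(\frac{W_{d,1}}{W_{d,0}}\right)^{|n|}\frac{(N(N-1))^{|n|}\,(N-2|n|)!}{N!},
\]
and the last fraction is $e^{O(|n|^2/d)}$. This proves the theorem. \qed

\section{Applications to real rational surfaces}\label{sec:appl}

By Theorems \ref{thm:main} and \ref{thm:zerofree}, every class in the range of Theorem \ref{thm:main} satisfies
\begin{equation}\label{eq:log}
\log W(\beta;s)=(3d-|n|-s)\log d-\log(m!\,n!)+O(d).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:IKS}]
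The hypotheses of Theorem \ref{thm:main} hold for all the classes $pD$. By \eqref{eq:log} and Stirling's formula,
\[
\log W(pD;0)=(3d-|m|-2|n|)\,p\log p+O_D(p).
\]
Lemma \ref{lem:GW} bounds $\log GW(pD)$ from above by the same expression, and $W(pD;0)\le GW(pD)$.

Statement (1) holds because $H$ lies in the closure of the ample cone. In (2), the inequality $c_1\cdot D>0$ gives $m<3d/k\le\epsilon d$. For (3), slice the cone at $d=1$. This gives the simplex $\{m_i\ge0,\ |m|<3\}$, in which each condition $m_i>\epsilon$ cuts out a homothetic simplex of ratio $1-\epsilon/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Positivity follows from Theorem \ref{thm:main}, and the estimate from \eqref{eq:log}. By \eqref{eq:surgery} with $p=1$ and (B2), we have Welschinger's formula
\[
W_{d,s-1}-W_{d,s}=2\,W(dH-2E_1;s-1).
\]
Its right-hand side is positive by Theorem \ref{thm:main}, since $2\le\epsilon d$.
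\end{proof}

\begin{rem}
For real points only, the comparison with the complex count is uniform. Lemma \ref{lem:GW} and \eqref{eq:log} show that
\[
C^{-d}\,GW(d;m)\le W(d;m;0)\le GW(d;m)
\]
for every $k$ and every class with $0\le m_i\le\epsilon d$ and $|m|<3d$.
\end{rem}

\section{A few concrete computations}\label{sec:comp}

The two computations below check the signs and constants in \eqref{eq:sys} and \eqref{eq:init} against classical numbers.

\subsection{The plane}
Equation \eqref{eq:hyp} gives
\[
V^0=\nu-\frac{\nu^4}{4!}+\frac{27\,\nu^7}{7!}-\frac{3375\,\nu^{10}}{10!}+\cdots.
\]
The inverse series is
\[
\nu=v+\frac{v^4}{4!}+\frac{8\,v^7}{7!}+\frac{240\,v^{10}}{10!}+\cdots,
\]
in agreement with the values $W_{d,0}=1,1,8,240$ for $d\le4$.

\subsection{One blown-up point}
For $k=1$, lines and conics give
\[
\nu=u+x+\frac{u^4}{24}+\frac{xu^3}6+\cdots,\qquad\Omega^+=1+\frac{u^3}6+\frac{xu^2}2+\cdots.
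\]
At $\nu=0$ one finds, to leading order in $x$,
\[
V=\frac{x^4}8,\qquad V'=1,\qquad Z_1=-\frac{x^2}2,\qquad Y_\pt'=-\frac{x^2}8 .
\]
The class $H-E_1$ gives $Y'_{R(c_1,E_1)}=x^2/2$ and $Y'_{R(H,E_1)}=x^2/4$. The last line of \eqref{eq:sys} then gives $Z_1'=-x^4/4$. Both $\N V=-2Z_1'$ and $(\N+1)Z_1=-6Y'_{R(H,E_1)}$ are satisfied, as \eqref{eq:init} requires.

\end{document}
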